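\documentclass[11pt]{article}

\usepackage[text={390pt, 592pt}, centering]{geometry}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\allowdisplaybreaks

\begin{document}

\noindent{\LARGE \bfseries A Short Proof of Willcocks's Conjecture}\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center} \parbox{352pt}{\footnotesize \emph{Abstract}. Willcocks conjectured in 1976, and Beluhov proved in 2017, that the $(p, q)$-leaper has a Hamiltonian tour on the square board of side $2(p + q)$ whenever $q - p$ and $q + p$ are relatively prime. We give a short, self-contained proof. It puts Beluhov's construction into coordinates in which all leapers can be treated at once, with no cases for the ratio $q/p$ and no induction on the leaper.} \end{center}

\section{Introduction}

The \emph{$(p, q)$-leaper} is the chess piece whose move changes one coordinate by $\pm p$ and the other by $\pm q$. The knight is the $(1, 2)$-leaper. A \emph{Hamiltonian tour} of a board is a closed sequence of moves that visits each cell once.

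Euler found a tour of the $6 \times 6$ board by the knight. In the nineteenth century Frost toured the $10 \times 10$ board with the $(1, 4)$- and $(2, 3)$-leapers, and in the twentieth Willcocks toured the $14 \times 14$ board with the $(2, 5)$- and $(3, 4)$-leapers. See \cite{B1, B2} for this history.

No tour is possible unless $q - p$ and $q + p$ are relatively prime, since a move preserves the sum of the coordinates modulo each of their common divisors. Willcocks conjectured in \cite{JW} that under this condition the square board of side $2(p + q)$ can always be toured. Dejter settled the case $p = 1$ (see \cite{B2}). Knuth \cite{K} settled the cases $p = 1$ and $q = p + 1$, and showed that no smaller square board will do.

The full conjecture was proved by Beluhov in \cite{B1}. He builds a \emph{key graph} out of leaper moves and shows, by flipping four-cycles, that it is Hamiltonian provided that it is connected. Most of his work goes into connectedness. In two ranges of $q/p$, the paths between the four-cycles are listed explicitly. The third range is reached by an induction that uses two lifting maps, defined in twelve and eleven pieces. A quotient graph is then shown to be connected by a Euclidean induction with three more cases. The later paper \cite{B2} constructs tours of other boards by an independent method, but relies on \cite{B1} for this one.

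We keep the key graph and the flipping argument, both of which are due to Beluhov, and replace the whole proof of connectedness. Our coordinates come from the cycle $x \mapsto x + p$ modulo $p + q$, which was also used in \cite{K} and \cite{B2}. The new step is to cut that cycle wherever two steps of size $p$ meet. This divides the board into blocks within which the leaper travels like a bishop. What remains is to trace four paths and to use the fact that $q - p$ is odd. No result from the papers above is assumed.

\section{Preliminaries}

The $(0, 1)$-leaper plainly tours the $2 \times 2$ board, so let $0 < p < q$. Put $n = p + q$ and $d = q - p$, and suppose that $n$ and $d$ are relatively prime. Then $d$ is odd and $p$ is relatively prime to $n$. The board is $\{0, 1, \ldots, 2n - 1\}^2$, and $\mathbb{Z}_d$ denotes the integers modulo $d$.

As in \cite{B2}, a step between two integers is \emph{short} if they differ by $p$ and \emph{long} if they differ by $q$. A move is thus a short step in one coordinate together with a long step in the other.

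All graphs are undirected. Should a construction list the same move twice, we keep both copies as parallel edges. This is harmless, because a cycle through all $4n^2$ cells cannot use both.

A \emph{pseudotour} is a graph of moves in which every cell of the board has degree two. It is a disjoint union of cycles. To \emph{halve} a four-cycle is to select one of its two pairs of opposite edges.

\section{The Proof}

We begin by setting up the coordinates (Lemma 1) and choosing a pseudotour (Lemma 2). We then show that each of its cycles passes through one of certain four-cycles (Lemma 3), and that a single cycle passes through all of these (Lemma~4).

\medskip

\emph{Lemma 1}. The set $\{0, 1, \ldots, 2n - 1\}$ can be partitioned into $2d$ sequences $T(a, \varepsilon)$, where $a \in \mathbb{Z}_d$ and $\varepsilon = \pm 1$, with the following properties. For $X = T(a, \varepsilon) = (x_0, x_1, \ldots, x_K)$, write
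\[X' = T(a + \varepsilon, \varepsilon) \quad \text{and} \quad \bar X = T(a + \varepsilon, -\varepsilon).\]

(a) The \emph{length} $K$ of $X$ is even, possibly zero, and equals the length of $\bar X$.

(b) The step from $x_i$ to $x_{i + 1}$ is long for even $i$ and short for odd $i$.

(c) A short step joins $x_K$ to the first term of $X'$, and a long step joins $x_K$ to the first term of $\bar X$.

\medskip

We call these sequences \emph{tracks}, and picture $X$ as leading from $a$ to $a + \varepsilon$ on the circle $\mathbb{Z}_d$. At the end of a track, a short step goes straight on and a long step turns back. Note that $X \mapsto X'$ and $X \mapsto \bar X$ are permutations of the tracks.

\medskip

\emph{Proof}. Repeated addition of $p$ modulo $n$ runs through $0, 1, \ldots, n - 1$ in a single cycle. Each step either adds $p$ or subtracts $q$. The step into $x$ is short exactly when $x \ge p$, and the step out of $x$ is short exactly when $x < q$. So two short steps meet at each of the $d$ numbers $x$ with $p \le x < q$, and a short step meets a long one everywhere else.

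Name these $d$ numbers $t_a$, for $a \in \mathbb{Z}_d$, in their order along the cycle. The steps of the arc from $t_a$ to $t_{a + 1}$ (the whole cycle if $d = 1$) alternate between short and long, beginning and ending with a short one. Delete the first term of this arc to obtain $T(a, 1)$. For $T(a + 1, -1)$, add $n$ to all terms of the same arc, reverse it, and then delete the first term.

The tracks with $\varepsilon = 1$ partition $\{0, \ldots, n - 1\}$, the others partition $\{n, \ldots, 2n - 1\}$, and (a) and (b) hold. The tracks leading to $a$ in the directions $1$ and $-1$ end with $t_a$ and $t_a + n$, respectively. The tracks leading from $a$ in these directions begin with $t_a + p$ and $t_a + n - p = t_a + q$, respectively. This gives (c). $\square$

\medskip

For example, when $p = 2$ and $q = 5$, the cycle is $2, 4, 6, 1, 3, 5, 0$. The tracks $T(a, 1)$ are $(4)$, $(6, 1, 3)$, and $(5, 0, 2)$, and the tracks that turn back from them are $(9)$, $(8, 13, 11)$, and $(7, 12, 10)$.

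The board is partitioned into \emph{blocks} $X \times Y$, where
\[X = T(a, \varepsilon) = (x_0, \ldots, x_K) \quad \text{and} \quad Y = T(b, \delta) = (y_0, \ldots, y_M)\]
are tracks. We say that this block \emph{leaves} the point $(a, b)$ of $\mathbb{Z}_d^2$, \emph{enters} the point $(a + \varepsilon, b + \delta)$, and has \emph{slope} $\varepsilon\delta$. From now on, $(i, j)_{X, Y}$ stands for the cell $(x_i, y_j)$, and we omit the subscript when the block is understood. The \emph{first} cell of the block is $(0, 0)$ and its \emph{last} cell is $(K, M)$. The letters $K$ and $M$ always denote the lengths of $X$ and $Y$.

The \emph{outer graph} $O$ has three kinds of edges for every block $X \times Y$.

\begin{itemize}
\item[(O1)] Join $(i, j)$ to $(i + 1, j + 1)$ if $i + j$ is odd, and to $(i + 1, j - 1)$ if $i + j$ is even, whenever both cells are in the block.
\item[(O2)] For $0 \le j < M$, join $(K, j)_{X, Y}$ to $(0, j + 1)_{X', Y}$ if $j$ is even, and to $(0, j + 1)_{\bar X, Y}$ if $j$ is odd.
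\item[(O3)] For $0 < i \le K$, join $(i, M)_{X, Y}$ to $(i - 1, 0)_{X, Y'}$ if $i$ is odd, and to $(i - 1, 0)_{X, \bar Y}$ if $i$ is even.
\end{itemize}

By Lemma 1, each of these edges pairs a short step with a long one, and so is a move.

Next let $v \in \mathbb{Z}_d^2$ and $\sigma = \pm 1$. Join the first cells of the two blocks that leave $v$ with slope $\sigma$ to the last cells of the two blocks that enter $v$ with slope $-\sigma$, in all four ways. If $X \times Y$ is one of these entering blocks, then the leaving ones are $X' \times \bar Y$ and $\bar X \times Y'$, so all four edges are moves by Lemma 1(c). They form a four-cycle, the \emph{rhombus} $R(v, \sigma)$.

\medskip

\emph{Lemma 2}. There is a pseudotour $P$ containing $O$ in which the four cells of each rhombus lie on a common cycle.

\medskip

\emph{Proof}. Consider a cell $(i, j)$ of a block. Rules (O2) and (O3) give it one edge across each of the following sides of the block, and no other edges:
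\begin{align*}
&\text{right, if } i = K \text{ and } j < M; & &\text{left, if } i = 0 \text{ and } j > 0;\\
&\text{top, if } j = M \text{ and } i > 0; & &\text{bottom, if } j = 0 \text{ and } i < K.
\end{align*}

Suppose that $i + j$ is odd. As $K$ and $M$ are even, the cell is not a corner. So exactly one edge of $O$ goes from it to $(i + 1, j + 1)$ or across the right or top side, and exactly one goes to $(i - 1, j - 1)$ or across the left or bottom side.

Suppose that $i + j$ is even. Exactly one edge goes to $(i - 1, j + 1)$ or across the left or top side, except at the first cell, where there is none. Exactly one goes to $(i + 1, j - 1)$ or across the right or bottom side, except at the last cell, where there is none.

Halving all rhombuses supplies one edge at the first cell and one at the last cell of every block (two in all if these cells coincide). Hence $O$ together with any choice of halves is a pseudotour. Let $P$ be such a pseudotour with as few cycles as possible. If the two selected edges of a rhombus lay on different cycles of $P$, then exchanging them for the other two would merge those cycles. So they lie on the same cycle. $\square$

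\medskip

Fix $P$. For cells and rhombuses, write $\sim$ to mean that their cells lie on the same cycle of $P$.

\medskip

\emph{Lemma 3}. In a block that leaves $v$, enters $w$, and has slope $\sigma$,
\begin{align}
(2r, 0) &\sim R(v, (-1)^r \sigma) & &\text{for } 0 \le 2r \le K, \label{bottom}\\
(K, M - 2r) &\sim R(w, (-1)^{r + 1} \sigma) & &\text{for } 0 \le 2r \le M. \label{right}
\end{align}
Moreover, every cell lies on the same cycle of $P$ as some rhombus.

\medskip

\emph{Proof}. We prove (\ref{bottom}) and (\ref{right}) for all blocks together, by induction on $r$. For $r = 0$ they follow from the definition of a rhombus.

Let $r \ge 1$, and let the block be $X \times Y$. We follow a path in $O$ to a cell covered by the case $r - 1$. A slanted arrow denotes a diagonal run of edges (O1), possibly empty, within one block. An arrow marked 2 or 3 denotes one edge (O2) or (O3), traversed in either direction.

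For (\ref{bottom}), when $2r \le M$ take the path
\begin{align*}
(2r, 0)_{X, Y} \nwarrow (0, 2r) &\xrightarrow{2} (K, 2r - 1)_{\bar X, Y} \swarrow (K - 2r + 1, 0)\\
&\xrightarrow{3} (K - 2r + 2, M)_{\bar X, \bar Y} \searrow (K, M - 2r + 2),
\end{align*}
and when $2r \ge M + 2$ take the path
\begin{align*}
(2r, 0)_{X, Y} \nwarrow (2r - M, M) &\xrightarrow{3} (2r - M - 1, 0)_{X, \bar Y} \nearrow (2r - 1, M)\\
&\xrightarrow{3} (2r - 2, 0)_{X, (\bar Y)'}.
\end{align*}
The block $\bar X \times \bar Y$ enters $v$ with slope $\sigma$, and the block $X \times (\bar Y)'$ leaves $v$ with slope $-\sigma$. By the induction hypothesis, either path ends on the cycle of $R(v, (-1)^r \sigma)$.

For (\ref{right}), let $Z = X'$ and let $N$ be the length of $Z$. When $2r \le N$ take the path
\begin{align*}
(K, M - 2r)_{X, Y} &\xrightarrow{2} (0, M - 2r + 1)_{Z, Y} \nearrow (2r - 1, M)\\
&\xrightarrow{3} (2r - 2, 0)_{Z, Y'},
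\end{align*}
and when $2r \ge N + 2$ take the path
\begin{align*}
(K, M - 2r)_{X, Y} &\xrightarrow{2} (0, M - 2r + 1)_{Z, Y} \nearrow (N, M - 2r + N + 1)\\
&\xrightarrow{2} (0, M - 2r + N + 2)_{\bar Z, Y} \searrow (N, M - 2r + 2).
\end{align*}
The block $Z \times Y'$ leaves $w$ with slope $\sigma$, and the block $\bar Z \times Y$ enters $w$ with slope $-\sigma$. So either path ends on the cycle of $R(w, (-1)^{r + 1} \sigma)$, and the induction is complete.

Finally, from any cell $(i, j)$ with $i + j$ even, a run $\searrow$ reaches one of the cells in (\ref{bottom}) and (\ref{right}). From a cell with $i + j$ odd, a run $\nearrow$ followed by one edge (O2) or (O3) reaches a cell whose indices have an even sum. $\square$

\medskip

\emph{Lemma 4}. The cells of all rhombuses lie on one cycle of $P$.

\medskip

\emph{Proof}. The corner $(K, 0)$ of a block occurs in both (\ref{bottom}) and (\ref{right}). Therefore
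\[R(v, (-1)^{K/2} \sigma) \sim R(w, -(-1)^{M/2} \sigma).\]
For $a \in \mathbb{Z}_d$, let $c_a = (-1)^k$, where $2k$ is the common length of $T(a, 1)$ and $T(a + 1, -1)$. Write $R(a, b, \sigma)$ for $R((a, b), \sigma)$. The blocks that lead from $(a, b)$ to $(a + 1, b \pm 1)$, and the blocks that lead back, give
\begin{align}
R(a, b, c_a) &\sim R(a + 1, b + 1, -c_b), \label{up1}\\
R(a, b, -c_b) &\sim R(a + 1, b + 1, c_a), \label{up2}\\
R(a, b, -c_a) &\sim R(a + 1, b - 1, c_{b - 1}), \label{down1}\\
R(a, b, c_{b - 1}) &\sim R(a + 1, b - 1, -c_a). \label{down2}
\end{align}

Call $a - b \in \mathbb{Z}_d$ the \emph{level} of $R(a, b, \sigma)$. With $a = b$, relations (\ref{up1}) and (\ref{up2}) say that $R(a, a, \sigma) \sim R(a + 1, a + 1, -\sigma)$ for both signs $\sigma$. Since $d$ is odd, all $2d$ rhombuses of level zero are on one cycle.

We claim that every rhombus shares its cycle with a rhombus whose level is greater by two. For $R(a, b, \sigma)$ this follows from (\ref{down1}) or (\ref{down2}), unless $\sigma = c_a = -c_{b - 1}$. In that event, use (\ref{up1}) to pass to a rhombus at $(a + 1, b + 1)$, which has the same level, and try again. If $d$ successive attempts failed, we would have
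\[c_{a + i} = -c_{b - 1 + i} \quad \text{for all } i \in \mathbb{Z}_d.\]
Multiplying these equations gives $1 = (-1)^d$, which is false. The claim follows.

As $d$ is odd, repeated addition of two takes every level to zero. $\square$

\medskip

Lemmas 3 and 4 show that $P$ has only one cycle. This proves the conjecture.

\medskip

\emph{Theorem 1}. (Willcocks's Conjecture) If $q - p$ and $q + p$ are relatively prime, then the $(p, q)$-leaper has a Hamiltonian tour on the square board of side $2(p + q)$.

\section{The Key Graph and Further Tours}

We close by matching our construction with that of \cite{B1}. This comparison plays no part in the proof.

The blocks with $\varepsilon = \delta = 1$ fill the lower left quarter of the board. For them, rule (O2) with $j$ odd gives Beluhov's pencil \textbf{E}, rule (O3) with $i$ even gives his pencil \textbf{F}, and the remaining edges make up his pencils \textbf{A}--\textbf{D}. The reflection $x \mapsto 2n - 1 - x$ takes tracks to tracks, term by term, and commutes with $X \mapsto X'$ and $X \mapsto \bar X$. So the other blocks give the reflections of these pencils, and $O$ is his outer graph. The rhombuses $R(v, -1)$ and $R(v, 1)$ are his forward and backward rhombuses, respectively.

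Thus $P$ is a Hamiltonian tour of the key graph, which is in particular connected. In Section 4 of \cite{B1}, this is used to obtain centrally symmetric tours, and tours of all rectangular boards whose sides are multiples of $2(p + q)$. Those deductions apply unchanged, with the argument above in place of Lemmas 3--5 of that paper.

\end{document}
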